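\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Op}{\mathcal{O}}
\newcommand{\down}{{\downarrow}}
\newcommand{\pt}{{\sf pt}}

\begin{document}

\title{Spatial and boolean frames of nuclei: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Avila, Bezhanishvili, Morandi, and Zald\'ivar showed that the space $Y_L$ of nuclear points of the Esakia space of a frame $L$ determines when $L$ is spatial and, for spatial $L$, when the frame of nuclei $N(L)$ is spatial or boolean. We give a short proof of their theorem. It rests on two tests involving the nuclei $w_a(x)=(x\to a)\to a$. If $L$ is spatial, $p$ is prime, and $V(a)$ is the closed set of primes above $a$, then:
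\begin{itemize}
\item $p$ is a weakly isolated point of $V(a)$ iff $w_a\le w_p$.
\item $p$ is an isolated point of $V(a)$ iff $\lnot w_p\not\le w_a$.
\end{itemize}
The same argument yields the theorems of Simmons and Isbell.
\end{abstract}

\maketitle

\section{Introduction}

The sublocales of a frame $L$ are encoded by the nuclei on $L$. Ordered pointwise, the nuclei form a frame $N(L)$, the \emph{assembly} of $L$ \cite{Isb72,Sim78,Joh82}. Two basic questions about $N(L)$ are when it is spatial and when it is boolean.

Both answers involve isolated points. Let $F$ be a subset of a space $T$. A point $x$ is an \emph{isolated point} of $F$ if $U\cap F=\{x\}$ for some open $U$. It is a \emph{weakly isolated point} of $F$ if $x\in U\cap F\subseteq\overline{\{x\}}$ for some open $U$. The space $T$ is \emph{$($weakly$)$ scattered} if every nonempty closed set has a (weakly) isolated point. Writing $\Op T$ for the frame of open sets of $T$, the classical results are these.
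\begin{itemize}
\item Simmons \cite{Sim80} showed that a $T_0$-space $T$ is scattered exactly when $N(\Op T)$ is boolean.
\item Niefield and Rosenthal \cite{NR87} characterized the spatiality of $N(L)$ by the existence of essential primes.
\item Isbell \cite{Isb91} showed that a sober space $T$ is weakly scattered exactly when $N(\Op T)$ is spatial.
\end{itemize}

\'Avila, Bezhanishvili, Morandi, and Zald\'ivar recast these results in terms of the Esakia space $X_L$ of $L$ and its set $Y_L$ of nuclear points, equipped with the topology $\tau$ induced by the open upsets (see Section~\ref{sec: Esakia}). Their main theorem is the following.

\begin{theorem} \cite[Thms.~5.5, 7.3, 7.14]{ABMZ20} \label{thm: main}
Let $L$ be a frame.
\begin{enumerate}
\item $Y_L$ is dense in $X_L$ iff $L$ is spatial.
\item For spatial $L$, the space $(Y_L,\tau)$ is weakly scattered iff $N(L)$ is spatial.
\item For spatial $L$, the space $(Y_L,\tau)$ is scattered iff $N(L)$ is boolean, in which case $N(L)$ is also atomic.
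\end{enumerate}
\end{theorem}

The substance lies in (2) and (3). Their proof in \cite{ABMZ20} uses the duality between nuclei and nuclear subsets of $X_L$ \cite{PS00,BG07}, a description of the meets of nuclear subsets, and an analysis of maximal points and regular closed sets. Proofs without duality are also known. Picado and Pultr \cite{PP19} obtain Simmons' theorem using sublocales, the $T_D$ axiom, and covered primes. Suarez \cite{Sua20} treats the spatial case through the spatialization of sublocales and essential primes, and reaches the boolean case by combining it with the $T_D$ axiom.

We work only with the order of $N(L)$. Each prime $p$ of $L$ gives a coatom $w_p$ of $N(L)$. The two tests in the abstract (Lemma~\ref{lem: tests}) show that, for spatial $L$,
\begin{align*}
Y_L \mbox{ is weakly scattered} &\iff \mbox{every nucleus } j\ne\top \mbox{ lies below some } w_p,\\
Y_L \mbox{ is scattered} &\iff \textstyle\bigvee_p\lnot w_p=\top.
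\end{align*}
A few lines then identify the right-hand sides with $N(L)$ being spatial and boolean, respectively. The two cases are independent of each other. Neither needs sublocales, nuclear subsets, a formula for joins of nuclei, the front topology, the $T_D$ axiom, minimal or covered primes, or the axiom of choice. The argument applies to any meet-dense set of primes, so it also covers spaces that are not sober.

Several ingredients are not new. Lemma~\ref{lem: basic} is standard, and Section~\ref{sec: Esakia} reproves facts from \cite{PS00,BGJ16,ABMZ20}. The first test is a form of the essential prime condition of \cite{NR87}, which Suarez \cite[Lem.~5.11]{Sua20} expresses by the equation $p=(p\to a)\to a$. Accordingly, our proof of (2) is a pared-down version of theirs (compare \cite[Prop.~5.14]{Sua20}). Complements of one-point sublocales are used in \cite{AS20}, and the link between assemblies and Cantor--Bendixson analysis is due to Simmons (see \cite{Sim14}). Our contribution is the reduction of the whole theorem to the two tests, and in particular the derivation of (3) from the second test alone.

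\section{Primes and nuclei} \label{sec: prelim}

Our references for frames are \cite{Joh82,PP12}. We write $\to$ for the implication of a frame and $\lnot$ for its pseudocomplement. An element $p\ne1$ is \emph{prime} if $x\wedge y\le p$ implies $x\le p$ or $y\le p$. By distributivity, every coatom is prime.

Let $S$ be a set of primes of a frame $L$. For $a\in L$ put
\[
V(a)=\{p\in S\mid a\le p\}.
\]
Then $V(a\wedge b)=V(a)\cup V(b)$ and $V(\bigvee a_i)=\bigcap V(a_i)$. The sets $V(a)$ are the closed sets of a topology on $S$, in which the closure of $A\subseteq S$ is $V(\bigwedge A)$. When $S$ consists of all primes, this space is denoted by $\pt(L)$.

Call $S$ \emph{meet-dense} if $a=\bigwedge V(a)$ for all $a\in L$. In that case $V(a)\subseteq V(b)$ iff $b\le a$. Hence $V(a)=\varnothing$ iff $a=1$, and $L\cong\Op S$. Conversely, for any space $T$, the sets $T\setminus\overline{\{t\}}$ form a meet-dense set of primes of $\Op T$. So a frame is \emph{spatial}, that is, isomorphic to some $\Op T$, iff each of its elements is a meet of primes.

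A \emph{nucleus} on $L$ is a map $j:L\to L$ with $x\le jx=jjx$ and $j(x\wedge y)=jx\wedge jy$. We take two textbook facts for granted (see \cite{Sim78} and \cite[Sec.~II.2]{Joh82}):
\begin{itemize}
\item The nuclei form a frame $N(L)$ whose order and meets are pointwise. Its bottom $\bot$ is the identity and its top $\top$ is the constant map $1$.
\item For $a\in L$, the maps $u_ax=a\vee x$ and $w_ax=(x\to a)\to a$ are nuclei.
\end{itemize}
Note that $w_a0=w_aa=a$.

\begin{lemma} \label{lem: basic}
Let $L$ be a frame, $j\in N(L)$, and $a\in L$.
\begin{enumerate}
\item $ja=a$ iff $j\le w_a$. In this case $j$ fixes $y\to a$ for every $y\in L$.
\item $j\ne\top$ iff $j\le w_b$ for some $b\ne1$.
\item If $p$ is prime, then $w_px=p$ for $x\le p$ and $w_px=1$ otherwise. Moreover, $w_p$ is a coatom, and hence a prime, of $N(L)$.
\item If $m$ is a prime of $N(L)$, then $m0$ is a prime of $L$.
\end{enumerate}
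\end{lemma}

\begin{proof}
(1). Let $ja=a$. Then $x\wedge y\le a$ implies $jx\wedge y\le j(x\wedge y)\le a$. Taking $y=x\to a$ gives $jx\le w_ax$, and taking $x=y\to a$ gives $j(y\to a)\le y\to a$. Conversely, $j\le w_a$ gives $ja\le w_aa=a$.

(2). If $j\ne\top$, then $j0\ne1$, and $j\le w_{j0}$ by (1). If $j\le w_b$ with $b\ne1$, then $j0\le b\ne1$.

(3). The formula holds because $x\to p$ is $1$ for $x\le p$ and is $p$ otherwise. If $w_p\le j$, then $w_p$ fixes $j0$, so $j0$ is $p$ or $1$. In the first case $j\le w_p$ by (1), and in the second $j=\top$.

(4). We have $m0\ne1$ since $m\ne\top$. The claim follows because $x\le m0$ iff $u_x\le m$, and $u_{x\wedge y}=u_x\wedge u_y$.
\end{proof}

\section{When is $Y_L$ dense?} \label{sec: Esakia}

The \emph{Esakia space} $X_L$ is the set of prime filters of $L$, ordered by inclusion. Put $\varphi(a)=\{x\in X_L\mid a\in x\}$. The sets $\varphi(a)\setminus\varphi(b)$ are a basis of its topology. By Priestley duality \cite{Pri70}, $X_L$ is compact, $\varphi(a)\subseteq\varphi(b)$ iff $a\le b$, and the open upsets are the unions of the clopen sets $\varphi(a)$. These facts are used only in this section.

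A point $y\in X_L$ is \emph{nuclear} if $\down(U\cap\{y\})$ is clopen for every clopen $U$, which just says that $\down y$ is clopen. The nuclear points form the set $Y_L$, and $\tau$ consists of the traces on $Y_L$ of the open upsets of $X_L$.

\begin{lemma} \label{lem: points}
The map $p\mapsto y_p=\{a\in L\mid a\not\le p\}$ is a homeomorphism from $\pt(L)$ onto $(Y_L,\tau)$.
\end{lemma}

\begin{proof}
For $y\in X_L$, the complement of $\down y$ is the directed union $\bigcup\{\varphi(a)\mid a\notin y\}$. If $p$ is prime, then $y_p$ is a prime filter for which this union is $\varphi(p)$, so $y_p\in Y_L$. If $y\in Y_L$, then the union is compact, so it equals $\varphi(p)$ for some $p\notin y$. Then $a\notin y$ iff $a\le p$, whence $p$ is prime and $y=y_p$. The map is clearly 1-1, and it matches the two topologies because $y_p\in\varphi(a)$ iff $p\notin V(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}(1)]
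The basic open set $\varphi(a)\setminus\varphi(b)$ is nonempty iff $a\not\le b$, and it contains $y_p$ iff $b\le p$ and $a\not\le p$. So $Y_L$ is dense iff for all $a\not\le b$ some prime is above $b$ but not above $a$. This says that every $b\in L$ is the meet of the primes above it.
\end{proof}

\section{Two tests for isolation} \label{sec: tests}

In Sections~\ref{sec: tests}--\ref{sec: boolean}, $L$ is a spatial frame and $S$ is a meet-dense set of its primes. For Theorem~\ref{thm: main} only $S=\pt(L)$ is needed. Since meets of nuclei are pointwise, Lemma~\ref{lem: basic}(3) gives $(\bigwedge_{q\in S}w_q)a=\bigwedge V(a)=a$ for every $a$. Thus
\begin{equation} \label{eq: bottom}
\bigwedge_{q\in S}w_q=\bot.
\end{equation}

\begin{lemma} \label{lem: tests}
Let $a\in L$ and $p\in S$.
\begin{enumerate}
\item $p$ is a weakly isolated point of $V(a)$ iff $w_a\le w_p$.
\item $p$ is an isolated point of $V(a)$ iff $\lnot w_p\not\le w_a$.
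\end{enumerate}
\end{lemma}

\begin{proof}
(1). The left side says that $p\in V(a)\setminus V(b)\subseteq V(p)$ for some $b$; that is, $a\le p$, $b\not\le p$, and $b\wedge p\le a$. The largest $b$ with $b\wedge p\le a$ is $p\to a$, so the left side amounts to
\[
a\le p\quad\mbox{and}\quad p\to a\not\le p.
\]
By Lemma~\ref{lem: basic}(1), the right side says that $w_ap=p$. If the displayed conditions hold, then $w_ap\wedge(p\to a)\le a\le p$, and so $w_ap=p$ as $p$ is prime. Conversely, let $w_ap=p$. Then $a\le p$, and $p\to a\le p$ would give $p\to a\le a$ and hence $p=w_ap=1$.

(2). The $w_q$ are pairwise incomparable primes of $N(L)$. So by \eqref{eq: bottom}, a nucleus $k$ satisfies $k\wedge w_p=\bot$ iff $k\le w_q$ for all $q\in S\setminus\{p\}$. Therefore $\lnot w_p=\bigwedge_{q\in S\setminus\{p\}}w_q$, and
\[
(\lnot w_p)a=\bigwedge\left(V(a)\setminus\{p\}\right).
\]
Thus $\lnot w_p$ fixes $a$ iff $V(a)\setminus\{p\}$ is dense in $V(a)$, that is, iff $p$ is not an isolated point of $V(a)$. Now apply Lemma~\ref{lem: basic}(1).
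\end{proof}

\section{When does $N(L)$ have enough points?} \label{sec: spatial}

\begin{theorem} \label{thm: spatial}
The following are equivalent.
\begin{enumerate}
\item $S$ is weakly scattered.
\item Every nucleus $j\ne\top$ lies below $w_p$ for some $p\in S$.
\item Every nucleus is a meet of nuclei $w_p$ with $p\in S$.
\end{enumerate}
If $S=\pt(L)$, then they hold iff $N(L)$ is spatial.
\end{theorem}

\begin{proof}
(1) $\Leftrightarrow$ (2). By Lemma~\ref{lem: tests}(1), $S$ is weakly scattered iff each $w_a$ with $a\ne1$ lies below some $w_p$ with $p\in S$. By Lemma~\ref{lem: basic}(2), this is (2).

(2) $\Rightarrow$ (3). Given $j$, let $k=\bigwedge\{w_p\mid p\in S,\ j\le w_p\}$, so that $j\le k$. For $x\in L$ put $c=kx\to jx$. We must show that $c=1$. If not, then $w_c\le w_p$ for some $p\in S$, and evaluating at $0$ gives $c\le p$. By Lemma~\ref{lem: basic}(1), $j$ fixes $c$, so $j\le w_c\le w_p$ and hence $k\le w_p$. As $x\le jx\le c\le p$, we get $kx\le w_px=p$. But $kx\to c=c$, and so
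\[
1=w_c(kx)\le w_p(kx)=p,
\]
a contradiction.

(3) $\Rightarrow$ (2). The empty meet is $\top$.

Finally, (3) makes $N(L)$ spatial since each $w_p$ is prime. Conversely, if $N(L)$ is spatial, then each $j\ne\top$ lies below a prime $m$ of $N(L)$. By Lemma~\ref{lem: basic}(1) and (4), $m\le w_{m0}$ and $m0\in\pt(L)$. So (2) holds when $S=\pt(L)$.
\end{proof}

Together with Lemma~\ref{lem: points}, this proves Theorem~\ref{thm: main}(2).

\section{When is every nucleus complemented?} \label{sec: boolean}

\begin{theorem} \label{thm: boolean}
Let $\kappa=\bigvee_{p\in S}\lnot w_p$. The following are equivalent.
\begin{enumerate}
\item $S$ is scattered.
\item $\kappa=\top$.
\item $N(L)$ is boolean.
\end{enumerate}
When they hold, $N(L)$ is atomic.
\end{theorem}

\begin{proof}
(1) $\Leftrightarrow$ (2). By Lemma~\ref{lem: tests}(2), $V(a)$ has no isolated point iff $\kappa\le w_a$. By Lemma~\ref{lem: basic}(2), this happens for some $a\ne1$ iff $\kappa\ne\top$.

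(2) $\Rightarrow$ (3). Let $j\in N(L)$ and $p\in S$. Since $w_p$ is a coatom, either $j\le w_p$ or $j\vee w_p=\top$. In the first case $\lnot w_p\le\lnot j$, and in the second $\lnot w_p\le j$. Hence $j\vee\lnot j\ge\kappa=\top$.

(3) $\Rightarrow$ (2). By De Morgan's law and \eqref{eq: bottom}, $\kappa=\lnot\bigwedge_{p\in S}w_p=\top$.

When the conditions hold, the $\lnot w_p$ are complements of coatoms. So they are atoms whose join is $\top$, and $N(L)$ is atomic.
\end{proof}

Together with Lemma~\ref{lem: points}, this proves Theorem~\ref{thm: main}(3) and completes the proof of the main theorem.

\begin{remark}
The fixpoints of $\kappa$ are the $a$ for which $V(a)$ has no isolated point. So $V(\kappa a)$ is the perfect kernel of $V(a)$, and $\kappa$ is the Cantor--Bendixson nucleus of $S$, obtained here without transfinite iteration.
\end{remark}

\section{Arbitrary spaces and the results of Simmons and Isbell}

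Let $T$ be any topological space, and for $t\in T$ let $[t]$ be the set of points with the same closure as $t$. Following \cite{Sim80}, $T$ is \emph{dispersed} if for each nonempty closed $F$ there are a point $t$ and an open $U$ with $t\in U\cap F\subseteq[t]$. For $j\in N(\Op T)$ put $\sigma(j)=\bigcup\{jU\setminus U\mid U\in\Op T\}$.

\begin{corollary}
Let $T$ be a topological space.
\begin{enumerate}
\item \cite[Thm.~4.5]{Sim80} $T$ is dispersed iff $N(\Op T)$ is boolean.
\item \cite[Thm.~4.4]{Sim80} $T$ is weakly scattered iff $\sigma$ is 1-1.
\item \cite[Thm.~7]{Isb91} Suppose $T$ is $T_0$. Then $T$ is weakly scattered iff $T$ is sober and $N(\Op T)$ is spatial.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L=\Op T$, $p_t=T\setminus\overline{\{t\}}$, and $S=\{p_t\mid t\in T\}$. The map $t\mapsto p_t$ is onto $S$ and its fibers are the sets $[t]$. The preimage of $V(U)$ is $T\setminus U$, and in particular that of $V(p_t)$ is $\overline{\{t\}}$. Hence $T$ is dispersed iff $S$ is scattered, and $T$ is weakly scattered iff $S$ is.

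(1). Apply Theorem~\ref{thm: boolean}.

(2). We have $t\in\sigma(j)$ iff $jU\not\subseteq p_t$ for some open $U\subseteq p_t$, that is, iff $j\not\le w_{p_t}$. So condition (3) of Theorem~\ref{thm: spatial} implies that $\sigma$ is 1-1. Since $\sigma(\top)=T$, this in turn implies condition (2) of that theorem.

(3). A $T_0$-space $T$ is sober iff $S=\pt(L)$. If $T$ is weakly scattered and $q\in\pt(L)$, then $w_q\le w_p$ for some $p\in S$ by Theorem~\ref{thm: spatial}. Both nuclei are coatoms, so $q=p$, and $T$ is sober. The rest is the last assertion of Theorem~\ref{thm: spatial}.
\end{proof}

Lemma~\ref{lem: basic} also accounts for the hypothesis in Theorem~\ref{thm: main}(2).

\begin{corollary} \cite[Cor.~3.5]{NR87}
A frame $L$ whose assembly is spatial is itself spatial.
\end{corollary}

\begin{proof}
Write $u_a$ as a meet of primes $m_i$ of $N(L)$. Then $a=u_a0=\bigwedge m_i0$, which is a meet of primes of $L$ by Lemma~\ref{lem: basic}(4).
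\end{proof}

\end{document}
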